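\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\no}{\noindent}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\bp}{{\mathbb P}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\bq}{{\mathbb Q}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}

\begin{document}

\title{A Torelli theorem for the superisolated singularities of line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hertling conjectured that, within its $\mu$-homotopy class, an isolated hypersurface singularity is determined by its Brieskorn lattice. His stronger conjecture for marked singularities says that every isomorphism of Brieskorn lattices comes, up to sign, from a change of coordinates. We prove both conjectures for the superisolated surface singularities whose projective tangent cone is a nodal arrangement of $d\geq5$ lines. These germs fill entire $\mu$-homotopy classes, their monodromy has infinite order, and their number of moduli is unbounded. We do not settle the conjectures in general.
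\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Can a function germ with an isolated critical point be recovered from the integrals of holomorphic forms over its vanishing cycles? These integrals constitute the Brieskorn lattice, and the question is the Torelli problem of singularity theory. Its infinitesimal version has a positive answer, by the work of M.~Saito and Hertling \cite{Saito,He02}. The global version is a conjecture of Hertling \cite{He95,He11}.

The conjecture is known for all singularities of modality at most two \cite{He95,He11,GH1,GH2}. In higher modality, the published cases that we know of are all semiquasihomogeneous \cite{He98,He11}. There the monodromy is finite and the problem carries a grading.

In this note we treat an infinite sequence of $\mu$-homotopy classes which have neither of these properties. They consist of the germs
$$f=\ell_1\cdots\ell_d+f_{d+1}+f_{d+2}+\cdots$$
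in three variables, where $d\geq 5$, no three of the lines $\{\ell_p=0\}\subset\bp^2$ are concurrent, and $f_{d+1}$ vanishes at none of their intersection points. We prove the strong (marked) form of the conjecture for {\em every} member of these classes, with no genericity assumption. This falls short of the full conjecture.

The proof uses the way in which a plane curve is stored in the vanishing homology of such a germ. Each node contributes a root lattice $A_d$, and the polar parts of the periods over its roots give the position of the node. Moreover, for an arrangement one eigenspace of the monodromy is spanned by holomorphic two-forms. This is the starting point for excluding all non-geometric symmetries of the Milnor lattice.

Section 2 contains the notation and the known results which we use. Section 3 states the conjectures and the theorem. In Section 4 we study two kinds of vanishing cycles and the Jacobian ideal. Section 5 reconstructs a germ from its periods, and Section 6 identifies the $\mu$-homotopy class.

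\section{Superisolated singularities and their periods}

\subsection{} Superisolated singularities were introduced by Luengo \cite{Lu}. Their monodromy was determined by Artal Bartolo \cite{Ar}, and their links and analytic invariants are compared in \cite{LMN}. We need only the case in which the tangent cone is a nodal union of lines.

\subsection{Notations.}\label{not} Let $\cO=\bc\{x_1,x_2,x_3\}$, with maximal ideal $\m$, and let $R=\bigoplus_jR_j$ be the polynomial ring. For $a\in\cO$ we write $a_j$ for its part of degree $j$. Put $\omega=dx_1\wedge dx_2\wedge dx_3$. Throughout, $d\geq5$ and
$$e=d+1,\qquad \delta=\binom d2,\qquad b=\binom{d-1}2,\qquad \chi=\binom{d-2}2 .$$
Let $\cS_d$ be the set of germs described in the Introduction. For $f\in\cS_d$ the curve $C=\{f_d=0\}$ has $\delta$ nodes. We represent them by vectors $P_1,\dots,P_\delta\in\bc^3$ with $f_{d+1}(P_i)=1$; each is unique up to an $e$-th root of unity.

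Every line of $C$ contains $d-1$ nodes. Restricting to the lines, we obtain two properties that will be used repeatedly.

\vspace{1mm}
\no (N1) A form of degree $\leq d-2$ vanishing at all $P_i$ is zero.

\no (N2) A form of degree $\leq 2d-3$ singular at all $P_i$ is divisible by $f_d$.
\vspace{1mm}

Let $F$ be the Milnor fiber, $H=H_f=H_2(F,\bz)$ the Milnor lattice, and $T$ the monodromy. The Seifert form determines both $T$ and the intersection form. The radical of the intersection form is $Z=\ker(T-1)$.

\subsection{Invariants.}\label{inv} \

\no$\bullet$ By \cite{Ar}, $\mu=(d-1)^3+\delta$, and the {\em characteristic polynomial} of $T$ is
$$(t^d-1)^{\chi}\,(t^{e}-1)^{\delta}/(t-1).$$
In particular, the eigenvalue $1$ has multiplicity $2b$.

\no$\bullet$ The blow-up of the origin is a {\em resolution} of $\{f=0\}$, with exceptional curve $C$ \cite{Lu}. Thus the link is plumbed from $d$ spheres along the complete graph. Its second homology is $Z$. It has rank $b$ and is generated by the $\delta$ plumbing tori.

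\no$\bullet$ The form $a\omega/df$ is regular on this resolution exactly when $a\in\m^{d-2}$. Hence the {\em geometric genus} is $p_g=\binom d3$, as for the cuspidal cones in \cite[2.3]{LMN}. By Durfee's formula $\mu_0+\mu_+=2p_g$ \cite{Du}, the positive index of the intersection form is
$$\mu_+=2\binom{d-1}3+b .$$

\no$\bullet$ The set $\cS_d$ is connected and has codimension $\binom{d+2}3+\delta$ in $\cO$, while a right equivalence class has codimension $\mu+3$. So the {\em number of moduli} is $(d-1)^3-\binom{d+2}3+3$.

\subsection{Periods.}\label{per} For $a\in\cO$ and $\gamma\in H$ set
$$I_f(a,\gamma)=\int_{\gamma(t)}a\,\omega/df ,$$
where $\gamma(t)\subset\{f=t\}$ and $t>0$ is small. The {\em Brieskorn lattice} is the set $\cB_f$ of all $I_f(a)=I_f(a,\cdot)$, $a\in\cO$. We use the following standard facts; see \cite{AGV,Va,He02}.

\vspace{1mm}
\no (P1) $I_f(a)$ has a convergent expansion in the functions $t^{\alpha-1}(\log t)^k$, where $\alpha>0$ and $\exp(2\pi i\alpha)$ is an eigenvalue of $T$. It is zero if and only if $a\omega\in df\wedge d\Omega^1$ (Brieskorn, Sebastiani). The lattice $\cB_f$ contains every convergent expansion which is compatible with the monodromy and has only sufficiently large exponents.

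\no (P2) If $a\omega=df\wedge\beta$ and $d\beta=a^*\omega$, then $\partial_tI_f(a,\gamma)=I_f(a^*,\gamma)$. Here it suffices that $\beta$ be defined near the cycles $\gamma(t)$. If $\beta$ is holomorphic at the origin, then moreover $I_f(a)\to0$ as $t\to0$.

\no (P3) In a holomorphic $\mu$-constant family $f_s$, the Milnor lattices with their Seifert forms constitute a local system. The coefficients of the expansions are holomorphic in $s$, and
$$\partial_sI_{f_s}(a)=-\partial_tI_{f_s}(a\,\partial_sf_s).$$

\no (P4) (Varchenko \cite[\S4]{Va}.) Every exponent $\alpha$ in $I_f(a)$ is at least the minimum of $(1+\operatorname{ord}_E(a\omega))/\operatorname{ord}_Ef$, taken over the divisors $E$ lying over the origin in an embedded resolution.

\section{The conjectures and the result}

\no Two germs are {\em $\mu$-homotopic} if they are joined by a $\mu$-constant family. An {\em isomorphism of Brieskorn lattices} from $f$ to $g$ is an isomorphism $\varphi:H_f\to H_g$ which preserves the Seifert forms and satisfies $\cB_f=\cB_g\circ\varphi$. In particular, to each $a\in\cO$ there corresponds some $a'\in\cO$, and conversely, with
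\begin{equation}\label{iso}
I_f(a,\gamma)=I_g(a',\varphi\gamma)\qquad\mbox{for all }\gamma\in H_f .
\end{equation}

\subsection{TC. The Torelli conjecture.} The first conjecture goes back to Hertling's thesis; see \cite{He95} and \cite[\S5]{He11}.

\vspace{2mm}
\no {\em Two $\mu$-homotopic germs with isomorphic Brieskorn lattices are right equivalent.}
\vspace{2mm}

Beyond modality two, it was proved in \cite{He98} for the semiquasihomogeneous germs whose principal part is a cubic form in four variables or a Brieskorn--Pham polynomial with pairwise coprime exponents.

\subsection{MTC. The marked Torelli conjecture.} Conjecture 5.3 of \cite{He11} asserts that the period map on the moduli space of marked singularities is injective. Equivalently:

\vspace{2mm}
\no {\em If $f$ and $g$ are $\mu$-homotopic and $\varphi$ is an isomorphism of their Brieskorn lattices, then there is an automorphism $\Phi$ of $(\bc^3,0)$ with $f=g\circ\Phi$ and $\Phi_*=\pm\varphi$.}
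\vspace{2mm}

We have stated it in three variables; it is posed in all dimensions. It implies TC, and it was verified up to modality two in \cite{He11,GH1,GH2}. This includes the case $d=3$ of our germs, which is the hyperbolic singularity $T_{4,4,4}$.

\subsection{Theorem.}\label{thm} {\em For every $d\geq5$ the set $\cS_d$ is a $\mu$-homotopy class, and MTC holds for it. Consequently TC holds for it as well.}

\section{Cycles and the Jacobian ideal}

\subsection{The cycles of the cone.}\label{cone} Put $F_0=\{f_d=1\}$. Substituting $x=t^{1/d}x'$, one sees that for large fixed $r$ and small $t$ the part of $F$ in the ball of radius $rt^{1/d}$ is diffeomorphic to a deformation retract of $F_0$. The monodromy acts there as the deck transformation of $F_0\to\bp^2\setminus C$.

Write $[a_j]\in H^2(F_0,\bc)$ for the class of $a_j\omega/df_d$. It has eigenvalue $\exp(2\pi i(j+3)/d)$. The same substitution gives
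\begin{equation}\label{lead0}
I_f(a,\gamma)=t^{\frac{j+3}d-1}\big(\langle[a_j],\gamma\rangle+O(t^{1/d})\big)
\qquad(a\in\m^j,\ \gamma\in H_2(F_0)).
\end{equation}
Let $\Lambda=\bz[T]/(T^d-1)$.

\vspace{2mm}
\no{\bf Fact A.} {\em (1) $H_2(F_0)$ maps isomorphically onto $\ker(T^d-1)\subset H$. As a $\Lambda$-module it is $\Lambda^\chi\oplus\bz^{d-2}$, with $T=1$ on the second summand.

(2) For $j\leq d-4$ the map $R_j\to H^2(F_0,\bc)$ is injective. The real and imaginary parts of these classes span a maximal positive subspace of the part of $H^2(F_0,{\mathbb R})$ with eigenvalues $\neq1$.

(3) The intersection form on $\ker(T-1)^2/Z$ is positive definite.}

\begin{proof} (1) By Hattori \cite{Ha}, $\bp^2\setminus C$ has the homotopy type of the $2$-skeleton of a $(d-1)$-torus, whose $1$-cells are meridians of lines. So the cellular complex of $F_0$ is the Koszul complex over $\Lambda$ of $(T-1,\dots,T-1)$, truncated above degree two. A change of basis replaces this sequence by $(T-1,0,\dots,0)$. This gives the module structure.

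Morse theory for $|x|^2$ shows that $F$ arises from $F_0$ by attaching cells of dimension $\leq2$. Hence $H_2(F_0)$ is a primitive sublattice of $H$. It lies in $\ker(T^d-1)$, and by \ref{inv} both have rank $(d-1)\chi+b$.

(2) The projective closure of $F_0$ is a surface of degree $d$ with only $A_{d-1}$ points. Let $Y$ be its minimal resolution. The deck group acts trivially on the cohomology of the curve $Y\setminus F_0$, so $F_0$ and $Y$ have the same non-invariant (co)homology. The forms $a_j\omega/df_d$ with $j\leq d-4$ give all of $H^{2,0}(Y)$. Now apply the Hodge index theorem.

(3) By (2), the eigenvalues $\lambda\neq1$ with $\lambda^d=1$ contribute $2\binom{d-1}3$ to $\mu_+$. The other eigenvalues $\neq1$ contribute nothing, by the description of $N$ in \ref{node} below. Jordan blocks for the eigenvalue $1$ have size at most two by the monodromy theorem. Thus $\ker(T-1)^2/Z$ has rank $b$, and by \ref{inv} it has positive index $b$.
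\end{proof}

\subsection{The cycles of the nodes.}\label{node} Blow up the origin. By the Morse lemma with parameters, near the $i$-th node there are coordinates $(w,u,v)$ in which
$$f=w^d(uv+w).$$
Here $\{w=0\}$ is the exceptional plane, and $w(rP_i)=r+O(r^2)$. Put $\tau=t^{1/e}$ and $\zeta=\exp(2\pi i/e)$. In this chart the fiber is $uv=(\tau^e-w^e)/w^d$.

As $w$ runs through the circular arc from $\tau$ to $\zeta\tau$, the circles $|u|=|v|$ sweep out a sphere $S_i$. Up to sign, its class depends only on $f$ and $P_i$. Replacing $P_i$ by $\zeta P_i$ replaces it by $TS_i$.

The spheres $S_i,TS_i,\dots,T^dS_i$ have self-intersection $-2$ and form a closed chain. Their sum $\Theta_i$ is homologous to the plumbing torus of the node, as one sees by enlarging the circle $|w|=\tau$. Therefore the $\Theta_i$ generate $Z$. In the lattice
$$N=\ker(T^e-1)/Z$$
each node spans a negative definite root lattice $A_d$. By \ref{inv}, the orthogonal sum $A_d^\delta$ has finite index in $N$.

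\vspace{2mm}
\no{\bf Fact B.} {\em Every vector of square $-2$ in $N$ belongs to $A_d^\delta$.}

\begin{proof} A vector of $N$ has a class $k_{pq}\in A_d^*/A_d=\bz/e$ at the node of each pair of lines $p,q$.

The circles $|u|=|v|$ over a real segment running from $w=\tau$ towards $0$ form a disc with boundary in $F_0$. The disc meets the chain transversally in one point, which is common to two consecutive spheres. So it represents $\pm1\in A_d^*/A_d$. Its boundary projects to the difference of the meridians of the two lines.

Since $\pi_1(\bp^2\setminus C)$ is abelian, $H_1(F_0)$ injects into it. Hence the three discs belonging to three lines $p,q,r$ can be closed up by a chain in $F_0$. Intersecting with the resulting cycle gives
$$k_{pq}\pm k_{qr}\pm k_{pr}=0 .$$
Thus, if one of the classes is nonzero, at least $d-1$ of them are. Each nonzero class contributes at least $d/e$ to the absolute value of the square, and $(d-1)d/e>2$.
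\end{proof}

In the chart, $\omega$ is a unit times $w^2\,dw\wedge du\wedge dv$. Integrating first over the circles, we find that $I_f(a,S_i)$ is a Laurent series in $\tau$. For $a\in\m^j$,
\begin{equation}\label{lead1}
I_f(a,S_i)=\kappa_j\,\rho_i\,a_j(P_i)\,\tau^{j+3-d}+O(\tau^{j+4-d}),
\qquad \kappa_j=\int_1^\zeta w^{j+2-d}\,dw .
\end{equation}
Note that $\kappa_j\neq0$ for $0\leq j\leq2d-3$. The constant $\rho_i\neq0$ depends only on $f_d$, on $P_i$ and on the orientation of $S_i$. It is divided by $c$ when $f_d$ is multiplied by $c$ and $P_i$ is kept fixed.

Formula \eqref{lead1} also holds for any function $a$ on the chart which is divisible by $w^j$. In that case $a_j$ means its homogeneous part of degree $j$ near $P_i$. By (N1) we have:

\vspace{1mm}
\no (N3) If $j\leq d-1$ and $I_f(a,S_i)=O(\tau^{j+3-d})$ for all $i$, then $a\in\m^j$.
\vspace{1mm}

To obtain an embedded resolution, blow up the nodes, and then the lines in which the new planes meet the first exceptional divisor. The orders of $(w,u,v)$ along the three kinds of exceptional divisors are $(1,0,0)$, $(1,1,1)$ and $(2,1,1)$. For $a\in\m^j$ the quotients in (P4) are therefore at least
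$$\frac{j+3}d,\qquad\frac{j+5+\epsilon}{e},\qquad\frac{2j+8+\epsilon}{2e},$$
where $\epsilon=1$ if $a_j$ vanishes at all nodes, and $\epsilon=0$ otherwise. In particular:

\vspace{1mm}
\no (N4) If $a\in\m^{d-2}$, then $I_f(a)\to0$. If $a\in\m^{2d-2}$ and $a_{2d-2}$ vanishes at the nodes, then $\partial_tI_f(a)\to0$.

\subsection{The Jacobian ideal.} Let $J$ be the Jacobian ideal of $f$. The degree and the order of a vector field refer to its coefficients.

\vspace{2mm}
\no{\bf Fact C.} {\em (1) $J\cap\m^j\subset\m^{j-d}J$ for $j\geq d$.

(2) $\m^j\subset\m^{j-d}J$ for $j\geq3d-4$.}

\begin{proof} (1) Suppose that $\xi f\in\m^j$, where $\xi$ has order $p<j-d$. Then
$$\xi_pf_d=0\qquad\mbox{and}\qquad \xi_pf_{d+1}+\xi_{p+1}f_d=0 .$$
Differentiating the first equation at $P_i$ shows that $\xi_p(P_i)$ is a multiple of $P_i$. The second then shows that it is zero.

Let $B\subset R^3$ be the module of Koszul relations among the partial derivatives of $f_d$. Away from the origin, $f_d$ is either a submersion or has the form $uv$. There every relation which vanishes on the singular lines is a Koszul relation. So the class of $\xi_p$ in $R^3/B$ is supported at the origin. But $B\cong R^3/R\cdot\nabla f_d$, so $R^3/B$ has projective dimension at most two, and hence positive depth. Thus $\xi_p\in B$.

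Subtracting from $\xi$ the corresponding Koszul relation of $f$ raises its order and does not change $\xi f$.

(2) Let $P_i$ be the node of the lines $p,q$, and put $q_i=f_d/(\ell_p\ell_q)$. Let $\partial_{P_i}$ be the constant field with value $P_i$, and let $\theta$ be the Euler field. The field
$$q_i\big(q_i\,\partial_{P_i}-\tfrac1d(\partial_{P_i}q_i)\,\theta\big)$$
has degree $2d-4$ and kills $f_d$. It is a nonzero multiple of $P_i$ at $P_i$, and it vanishes at the other nodes. Hence, given $h\in R_j$, there is a field $\xi$ of degree $j-d$ such that $\xi f_d=0$ and $h'=h-\xi f_{d+1}$ vanishes at the nodes.

Let $D_1,D_2,D_3$ be general combinations of the partial derivatives of $f_d$. They generate the ideal sheaf of the nodes. So $h'$ is a multiple of $D_3$ on the finite scheme $\{D_1=D_2=0\}$. The multiplier lifts to a form, because this complete intersection imposes independent conditions in degrees $\geq2d-4$. Therefore $h'=\xi'f_d$ with $\xi'$ of degree $j-d+1$.

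It follows that $h\equiv(\xi+\xi')f$ modulo $\m^{j+1}$, and Nakayama's lemma applies.
\end{proof}

\subsection{A lemma on group rings.} The following is a variant of Minkowski's lemma.

\vspace{2mm}
\no{\bf Fact D.} {\em Let $A(T)\in GL_n(\Lambda)$ have finite order. If $A$ is the identity at $T=1$ and at a primitive $d$-th root of unity, then $A=1$.}

\begin{proof} Passing to a power, we may assume that $A^q=1$ for a prime $q$.

If two $d$-th roots of unity $\eta,\eta'$ have a ratio of $p$-power order, with $p\neq q$, then $A(\eta)$ and $A(\eta')$ are congruent modulo a prime over $p$. So one is the identity if and only if the other is. Hence it suffices to consider the roots $\eta_i$ of order $q^i$, $0\leq i\leq s$, where $q^s$ exactly divides $d$. We know that $A(\eta_0)=A(\eta_s)=1$.

Suppose that $A(\eta_{i+1})=1$ with $i\geq1$. Then the entries of $A-1$, as polynomials, are divisible by the product of $T-1$ and the $q^{i+1}$-th cyclotomic polynomial. Thus $A(\eta_i)\equiv1$ modulo $q(\eta_i-1)$. No nontrivial $q$-th root of unity satisfies this congruence, so $A(\eta_i)=1$.
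\end{proof}

\section{Reconstruction of the germ}

\subsection{The tangent cone and the marking.}\label{mark} For $f\in\cS_d$ put
$$\cA=\{\,f+h\ :\ h\in\m^{d+1},\ h_{d+1}(P_i)=0\mbox{ for all }i\,\}\subset\cS_d .$$
This is an affine space, so (P3) identifies the Milnor lattices of all its members with $H$. A coordinate change tangent to the identity preserves $\cA$. It is isotopic to the identity through such changes, so it induces the identity of $H$.

\vspace{2mm}
\no{\bf Fact E.} {\em Let $f,g\in\cS_d$, and let $\varphi$ be an isomorphism of their Brieskorn lattices. After a linear change of coordinates in $g$, one has $g\in\cA$ and $\varphi=\pm1$.}

\begin{proof}
\no(1) {\em The nodes.} By Fact B, $\varphi$ matches the root lattices $A_d$ of $f$ with those of $g$. The isometries of $A_d$ which commute with its Coxeter element $T$ are the $\pm T^m$. We may therefore number the nodes of $g$, choose the vectors $P_i'$ and orient the spheres $S_i'$ so that $\varphi S_i\equiv S_i'$ modulo invariant cycles.

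Periods over invariant cycles are holomorphic at $t=0$, by (P1). So for $a$ and $a'$ as in \eqref{iso}, the series $I_f(a,S_i)$ and $I_g(a',S_i')$ have the same polar parts.

By \eqref{lead1}, the coefficients of $\tau^{3-d}$ show that $\rho_i'/\rho_i$ does not depend on $i$. Since $4-d<0$, the next coefficients give
$$\{(\ell(P_i))_i:\ell\in R_1\}=\{(\ell(P_i'))_i:\ell\in R_1\}\ \subset\ \bc^\delta .$$
Hence, after a linear change of coordinates, $P_i'=P_i$ for all $i$. By (N2), $g_d=cf_d$ for some $c\neq0$.

Choose a logarithm $\sigma$ of $c$, and identify $H_g$ with $H$ along the path
$$\exp(s\sigma)f_d+(1-s)(f-f_d)+s(g-g_d),\qquad 0\leq s\leq1 .$$
This carries $S_i$ to $\pm S_i'$. The sign does not depend on $i$, because $\rho_i'/\rho_i$ does not. Replacing $\varphi$ by $-\varphi$ if necessary, we have $\varphi S_i\equiv S_i$ modulo $Z$, for every choice of $\sigma$.

\no(2) {\em The constant $c$.} Let $a\in\m^j$ with $j\leq d-4$. By (N3), \eqref{lead1} and (N1), we have $a'\in\m^j$ and $a'_j=ca_j$. Passing from $f_d$ to $cf_d$ multiplies the leading term in \eqref{lead0} by $\exp(-\sigma(j+3)/d)$. By Fact A, $\varphi$ preserves $H_2(F_0)$, and so \eqref{iso} gives
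\begin{equation}\label{scal}
\varphi^*[a_j]=z^{\,d-3-j}\,[a_j],\qquad z=\exp(-\sigma/d).
\end{equation}

Since $\dim R_{d-4}=\chi$, the classes with $j=d-4$ fill a whole eigenspace of $T$, whose eigenvalue is a primitive $d$-th root of unity. As $\varphi$ is integral, $z$ is an integer of the $d$-th cyclotomic field, and $\varphi^*$ acts on the conjugate eigenspaces by the conjugates of $z$. These have absolute value one, because $\varphi$ is an isometry. Hence $z$ is a root of unity in this field, and $z^d=\pm1$.

If $z^d=-1$, then $d$ is odd and we can choose $\sigma$ with $z=-1$. Then $\varphi^*=-1$ on all the eigenspaces of primitive $d$-th roots. One of these contains the classes with $j=d-5$, which are fixed by \eqref{scal}. This is a contradiction.

Therefore $c=z^{-d}=1$ and $g\in\cA$. From now on we take $\sigma=0$. Then $\varphi^*$ fixes all $[a_j]$ with $j\leq d-4$.

\no(3) {\em The invariant cycles.} By Fact A(3), $\varphi$ has finite order on $\ker(T-1)^2/Z$. The map $T-1$ embeds this lattice in $Z$ with finite index, so $\varphi$ has finite order on $Z$.

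From $\varphi S_i-S_i\in Z$ we get $\varphi\Theta_i-\Theta_i\in eZ$. The $\Theta_i$ generate $Z$, and $e\geq3$. By Minkowski's lemma, $\varphi=1$ on $Z$.

\no(4) {\em The cycles of the cone.} By steps (2) and (3) and Fact A(2), the restriction of $\varphi$ to $H_2(F_0)$ lies in a compact group. Hence it has finite order. It fixes the summand $\bz^{d-2}\subset Z$, so it acts on the quotient $\Lambda^\chi$. This action satisfies the hypotheses of Fact D. Thus $\varphi=1$ on $\ker(T^d-1)$.

\no(5) {\em The unipotent part.} Now $\varphi=1$ on all eigenspaces with eigenvalue $\neq1$, on $Z$, and on $\ker(T-1)^2/Z$. Hence $(\varphi-1)H\subset Z$.

Let $a\in\m^{d-3}$. By \eqref{lead1},
$$\lim_{t\to0}I_f(a,\Theta_i)=2\pi i\,\rho_i\,a_{d-3}(P_i).$$
By (N1), and since $\dim R_{d-3}=b$, these limits define a perfect pairing of $R_{d-3}$ with $Z\otimes\bc$. The corresponding function $a'$ lies in $\m^{d-3}$, by (N3). Taking $\gamma=\Theta_i$ in \eqref{iso} then gives $a'-a\in\m^{d-2}$.

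By (N4), $I_g(a')-I_g(a)\to0$. By (P3), and by (N4) applied to $(g-f)a$ along the segment from $f$ to $g$, also $I_g(a)-I_f(a)\to0$. So \eqref{iso} yields $I_f(a,\varphi\gamma-\gamma)\to0$ for all $\gamma$. The pairing being perfect, $\varphi=1$.
\end{proof}

\subsection{The higher order terms.} We now remove the difference $g-f$ degree by degree. For semiquasihomogeneous germs an induction of this kind is due to Hertling \cite{He98}. Here the cycles of the cone and those of the nodes have different scales, and the two must be used together.

\vspace{2mm}
\no{\bf Fact F.} {\em If $g\in\cA$ and $\cB_g=\cB_f$, then $f=g\circ\Phi$ for a coordinate change $\Phi$ tangent to the identity.}

\begin{proof} Put $h=g-f$ and $f_s=f+sh$. In steps (1)--(3) we assume that
$$h\in\m^{d+k},\qquad h_{d+k}(P_i)=0\ \mbox{ for all }i,\qquad 1\leq k\leq d-3 .$$
For $k=1$ this is the hypothesis $g\in\cA$.

\no(1) {\em The variation at a node.} In the chart of \ref{node} for $f_s$, the derivatives of $f_s$ along $w\partial_w,\partial_u,\partial_v$ generate the ideal $w^d(w,u,v)$. Also, $h\in w^{d+k}(w,u,v)$. Hence $h=\xi_sf_s$ in this chart, where $\xi_s$ is $w^k$ times a combination of these three fields.

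The initial part $\xi_s^0$ of $\xi_s$ is a homogeneous field of degree $k+1$ near $P_i$, and $\xi_s^0f_d=h_{d+k}$. By (P2) and (P3),
$$\partial_sI_{f_s}(a,S_i)=-I_{f_s}(\xi_sa+a\operatorname{div}\xi_s,\ S_i).$$
Let $v_i\in\bc^3$ and $c_i\in\bc$ be the integrals over $s\in[0,1]$ of $\xi_s^0(P_i)$ and of $\operatorname{div}\xi_s^0(P_i)$. For $a\in R_j$ we obtain
\begin{equation}\label{var}
I_g(a,S_i)-I_f(a,S_i)=-\kappa_{j+k}\,\rho_i\,\big(da(P_i)v_i+c_i\,a(P_i)\big)\,\tau^{j+k+3-d}+\cdots .
\end{equation}
Differentiating $\xi_s^0f_d=h_{d+k}$ at $P_i$ gives
\begin{equation}\label{hess}
\operatorname{Hess}f_d(P_i)\,v_i=\nabla h_{d+k}(P_i).
\end{equation}

\no(2) {\em Removal of $h_{d+k}$.} By hypothesis, $I_g(a)-I_f(a)=I_f(a'')$ for some $a''\in\cO$. Take $j=0$ or $j=1$. By \eqref{var} and (N3), $a''\in\m^{j+k}$. Hence the numbers $da(P_i)v_i+c_ia(P_i)$ are the values at the $P_i$ of a single form of degree $j+k$.

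Using first $a=1$ and then linear $a$, we conclude that $v_i=\xi(P_i)$ for a polynomial field $\xi$ of degree $k+1$. By \eqref{hess}, the form $h_{d+k}-\xi f_d$ is singular at all nodes. By (N2) it is divisible by $f_d$. After adding a multiple of the Euler field to $\xi$, we have $h_{d+k}=\xi f_d$.

Replacing $g(x)$ by $g(x-\xi(x))$, we achieve $h\in\m^{d+k+1}$.

\no(3) {\em The values of the next term.} Suppose that $k\leq d-4$, and write $I_g(1)-I_f(1)=I_f(a'')$. By (P3) and \eqref{lead1},
$$I_f(a'',S_i)=-\tfrac{k+4}{e}\,\kappa_{d+k+1}\,\rho_i\,h_{d+k+1}(P_i)\,\tau^{k+3-d}+\cdots,$$
and $\kappa_{d+k+1}\neq0$. So $a''\in\m^k$, and $a''_k(P_i)$ is a nonzero constant times $h_{d+k+1}(P_i)$.

On the cycles of the cone, (P3) and \eqref{lead0} give $I_f(a'')=O(t^{(k+4)/d-1})$. Thus $[a''_k]=0$, and $a''_k=0$ by Fact A(2). Therefore $h_{d+k+1}$ vanishes at the nodes, and we may pass from $k$ to $k+1$.

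This induction ends with $h\in\m^{2d-2}$.

\no(4) {\em Large degrees.} Let $h\in\m^j$ with $j\geq2d-2$. By (P3), coefficient by coefficient,
$$I_g(1)=\sum_{n\geq0}\frac{(-1)^n}{n!}\,\partial_t^{\,n}I_f(h^n).$$
By Fact C(2) and (P2), we have $\partial_tI_f(\m^p)\subset I_f(\m^{p-e})$ for $p\geq3d-4$. Applying this $n-1$ times shows that each term with $n\geq2$ lies in $\partial_tI_f(\m^{j+1})$.

By (P1), all terms of the series lie in a fixed finite dimensional space modulo $\cB_f$. So we may sum the series there. Since $I_g(1)\in\cB_f$, we get
$$\partial_tI_f(h+h')=I_f(a'')\qquad\mbox{for some }h'\in\m^{j+1},\ a''\in\cO .$$

Write $a''\omega=d\beta$. By (P2), the periods of $(h+h')\omega-df\wedge\beta$ are constant in $t$. By (P2) and (N4) they tend to zero, so they vanish. Now (P1) gives $h+h'\in J$.

By Fact C(1), $h+h'=\xi f$ with $\xi$ of order $\geq j-d$. Since $2(j-d)+d-2>j$, replacing $g(x)$ by $g(x-\xi(x))$ gives $h\in\m^{j+1}$.

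\no(5) After finitely many repetitions of step (4), $g-f$ has order as high as we wish. Finite determinacy then provides the last coordinate change, again tangent to the identity.
\end{proof}

\no{\bf In summary,} an isomorphism $\varphi$ between the Brieskorn lattices of two members of $\cS_d$ becomes $\pm1$ after a linear change of coordinates (Fact E). The two germs then differ by a change of coordinates which induces the identity on $H$ (Fact F). This is the assertion of MTC for $f,g\in\cS_d$.

\section{The $\mu$-homotopy class}

\subsection{} The set $\cS_d$ is connected and $\mu$ is constant on it. To finish the proof of Theorem \ref{thm}, we show that every germ $g$ which is $\mu$-homotopic to a member of $\cS_d$ belongs to $\cS_d$.

By Fern\'andez de Bobadilla and Pe\l ka \cite{FP}, $\mu$-constant families are equimultiple, so $g$ has multiplicity $d$. By Denef and Loeser \cite{DL}, the Lefschetz number of $T^m$ is the Euler characteristic of the set of $m$-jets of arcs $x(s)$ through the origin with $g(x(s))\equiv s^m$ modulo $s^{m+1}$.

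Put $C'=\{g_d=0\}$ and $\Sigma=\{\nabla g_d=0\}$ in $\bp^2$. For $m=d$ and $m=e$ these Euler characteristics are
$$d\cdot\chi_{top}(\bp^2\setminus C')\qquad\mbox{and}\qquad e\cdot\chi_{top}(\Sigma\setminus\{g_{d+1}=0\}).$$
(For $m=e$, the arcs tangent to smooth points of $C'$ form an affine bundle over a $\bc^*$-bundle, and contribute zero.) Comparing with a member of $\cS_d$, we get
$$\chi_{top}(\bp^2\setminus C')=d^2-3d+3-\delta,\qquad
\chi_{top}(\Sigma\setminus\{g_{d+1}=0\})=\delta .$$

Let $r$ be the degree of $C'_{red}$, and let $\nu$ be the sum of the Milnor numbers of its singular points. The first equality says that
$$\delta=(d-r)(d+r-3)+\nu .$$
The set $\Sigma\setminus\{g_{d+1}=0\}$ consists of at most $\nu$ isolated points and an affine curve with at most $d-r$ components. So the second equality gives $\delta\leq\nu+d-r$.

Hence $r=d$ and $\nu=\delta$, and $C'$ has exactly $\delta$ singular points. All of them are nodes, and $g_{d+1}$ vanishes at none of them. By the genus formula, a nodal curve of degree $d$ with $\binom d2$ nodes is a union of lines. Thus $g\in\cS_d$. \qed

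\subsection{Remark.} The proof does not extend as it stands to other nodal tangent cones. The arrangement enters through (N1), (N2) and Hattori's theorem, and above all through the equality $\dim R_{d-4}=\chi$ in step (2) of Fact E. For any other nodal curve the corresponding eigenspace is larger than $R_{d-4}$, and we do not know how to control the action of $\varphi$ on the rest of it.

\begin{thebibliography}{99}

\bibitem{AGV} Arnold, V.I., Gusein-Zade, S.M. and Varchenko, A.N.: {\em Singularities of differentiable maps}, Vol. II, Birkh\"auser, 1988.

\bibitem{Ar} Artal Bartolo, E.: Forme de Jordan de la monodromie des singularit\'es superisol\'ees de surfaces, {\em Mem. Amer. Math. Soc.} {\bf 525} (1994).

\bibitem{DL} Denef, J. and Loeser, F.: Lefschetz numbers of iterates of the monodromy and truncated arcs, {\em Topology} {\bf 41} (2002), 1031--1040.

\bibitem{Du} Durfee, A.: The signature of smoothings of complex surface singularities, {\em Math. Ann.} {\bf 232} (1978), 85--98.

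\bibitem{FP} Fern\'andez de Bobadilla, J. and Pe\l ka, T.: Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families, {\em Ann. of Math.} {\bf 200} (2024), 153--299.

\bibitem{GH1} Gauss, F. and Hertling, C.: $\mu$-constant monodromy groups and Torelli results for marked singularities, for the unimodal and some bimodal singularities, {\sf arXiv:1511.08660}.

\bibitem{GH2} Gauss, F. and Hertling, C.: $\mu$-constant monodromy groups and Torelli results for the quadrangle singularities and the bimodal series, {\sf arXiv:1710.03507}.

\bibitem{Ha} Hattori, A.: Topology of $\bc^n$ minus a finite number of affine hyperplanes in general position, {\em J. Fac. Sci. Univ. Tokyo} {\bf 22} (1975), 205--219.

\bibitem{He95} Hertling, C.: Ein Torellisatz f\"ur die unimodalen und bimodularen Hyperfl\"achensingularit\"aten, {\em Math. Ann.} {\bf 302} (1995), 359--394.

\bibitem{He98} Hertling, C.: Brieskorn lattices and Torelli type theorems for cubics in $\bp^3$ and for Brieskorn--Pham singularities with coprime exponents, in: {\em Singularities}, Progr. Math. {\bf 162}, Birkh\"auser, 1998.

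\bibitem{He02} Hertling, C.: {\em Frobenius manifolds and moduli spaces for singularities}, Cambridge Univ. Press, 2002.

\bibitem{He11} Hertling, C.: $\mu$-constant monodromy groups and marked singularities, {\em Ann. Inst. Fourier} {\bf 61} (2011), 2643--2680.

\bibitem{Lu} Luengo, I.: The $\mu$-constant stratum is not smooth, {\em Invent. Math.} {\bf 90} (1987), 139--152.

\bibitem{LMN} Luengo-Velasco, I., Melle-Hern\'andez, A. and N\'emethi, A.: Links and analytic invariants of superisolated singularities, {\em J. Algebraic Geom.} {\bf 14} (2005), 543--565.

\bibitem{Saito} Saito, M.: Period mapping via Brieskorn modules, {\em Bull. Soc. Math. France} {\bf 119} (1991), 141--171.

\bibitem{Va} Varchenko, A.N.: Asymptotic Hodge structure in the vanishing cohomology, {\em Math. USSR Izv.} {\bf 18} (1982), 469--512.

\end{thebibliography}
\end{document}
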